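\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{cor}[theorem]{{\sc Corollary}}
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\newtheorem{prop}[theorem]{{\sc Proposition}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{{\sc Remark}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\HS}{\mathrm{H.S.}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dom}{dom}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[A short proof of the Poisson fourth moment theorems]{A short proof of the fourth moment theorems on the Poisson space in any dimension}
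\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the univariate and multivariate fourth moment bounds of D\"obler, Vidotto and Zheng (2018) for Poisson multiple integrals, assuming only finite fourth moments. It rests on one identity for the add-one cost, obtained from the product rule and a cut-off, and on a polarization of the fourth cumulant. It uses no exchangeable pairs, no pathwise formula for the generator and no approximation of kernels. The resulting constants are slightly smaller than the original ones.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Outline}
D\"obler, Vidotto and Zheng \cite{DVZ} bounded the distance between a vector of Poisson multiple integrals and a Gaussian vector in terms of the fourth cumulants of the coordinates. Their only hypothesis is that the fourth moments are finite. The aim of this note is to prove their two main bounds, \cite[Theorems 1.2 and 1.7]{DVZ}, by a simpler argument. We keep the spectral strategy of D\"obler and Peccati \cite{DP} and remove its two main complications.

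The first complication is integrability. The computations of \cite{DP} use the Mecke formula and a pathwise expression for the Ornstein--Uhlenbeck generator, and so require extra $L^1$ conditions. Two ways around these conditions have been found. In \cite{DVZ}, one builds exchangeable pairs by thinning, computes their infinitesimal moments from Mehler's formula, and proves abstract limit results for such pairs. In \cite{Zheng}, one builds a filtration that preserves each chaos and regularizes the kernels, applies \cite{DP} along it, and passes to the limit in $L^4$. We work directly with the given random variables, through an identity which in dimension one reads
\[
\int \E\Bigl[\bigl(\psi(F)+\psi(F+D_zF)\bigr)(D_zF)^2\Bigr]\mu(dz)=2\,\E\bigl[\psi(F)\,\Gamma(F,F)\bigr].
\]
For compactly supported $\psi$ it follows from the product rule for the add-one cost $D$. Since the left side is monotone in $\psi$, it extends to $\psi(x)=x^2$ with no further hypothesis. Bounded $\psi$ gives the main term in Stein's method, and $\psi(x)=x^2$ controls the remainder.

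The second complication is the mixed fourth moment of two coordinates of the same order, which \cite{DVZ} estimates by a chain of identities and inequalities for contractions. We only need to note that the mixed cumulant of $F+G$ and $F-G$ is nonnegative.

\subsection{Motivation and related works}
Nualart and Peccati \cite{NuP} discovered that a normalized sequence in a fixed Gaussian chaos is asymptotically normal exactly when its fourth moments tend to $3$. The result was extended to vectors in \cite{PT} and made quantitative by Stein's method in \cite{NP}. A spectral explanation was given in \cite{Led} and simplified in \cite{ACP}.

On the Poisson space, the Malliavin--Stein method goes back to \cite{PSTU,PZ}, and the first general fourth moment theorem is that of \cite{DP}. After \cite{DVZ}, Herry \cite{Her} obtained a stable version, Fang and Koike \cite{FK} a multivariate Wasserstein bound, and Zheng \cite{Zheng} a Kolmogorov bound under a finite fourth moment. Milesis and Zheng \cite{MZ} deduce the qualitative theorem from the Gaussian one, using an invariance principle and the estimates of \cite{Zheng}. The sources of the individual steps of our proof are indicated where the steps occur.

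\subsection{General framework}
Throughout, $\eta$ is a Poisson random measure whose control $\mu$ is a $\sigma$-finite measure on a measurable space $(\mathcal Z,\mathscr Z)$. For symmetric $f\in L^2(\mu^q)$, we write $I_q(f)$ for the multiple Wiener--It\^o integral of $f$ with respect to $\eta-\mu$. These integrals form the $q$-th \emph{Poisson chaos} $C_q$, and $C_0=\R$. The fourth cumulant of a centred $F\in L^4(\Prob)$ is
\[
\kappa(F):=\E[F^4]-3\,\E[F^2]^2 .
\]
We shall see that it is nonnegative on each $C_q$, $q\ge1$.

\subsection{Main results in the one-dimensional case}
Let $d_{\mathcal W}(X,Y)$ be the supremum of $|\E h(X)-\E h(Y)|$ over all $1$-Lipschitz functions $h:\R\to\R$.

\begin{theorem}\label{thm1}
Let $q\geq1$ and $F\in C_q\cap L^4(\Prob)$, with $\sigma^2:=\E[F^2]>0$. If $N$ is standard normal, then
\[
d_{\mathcal W}(F,\sigma N)\le\left(\frac{2q-1}{q\sqrt{2\pi}}+\frac12\sqrt{\frac{4q-3}{q}}\right)\frac{\sqrt{\kappa(F)}}{\sigma}
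\le\left(\sqrt{\frac2\pi}+1\right)\frac{\sqrt{\kappa(F)}}{\sigma}.
\]
\end{theorem}

This is \cite[Theorem 1.2]{DVZ}, with $1/2$ in place of $2/3$. The last constant does not depend on $q$, which gives the following.

\begin{cor}
If $F_n\in C_{q_n}$ with $q_n\ge1$, $\E[F_n^2]\to1$ and $\E[F_n^4]\to3$, then $F_n$ converges in distribution to $N$.
\end{cor}

\subsection{Main results in the multivariate case}\label{sec:multi}
Fix $d\ge1$ and integers $1\le q_1\le\dots\le q_d$. Let $F=(F_1,\dots,F_d)^T$ with $F_i\in C_{q_i}\cap L^4(\Prob)$, let $\Sigma$ be its covariance matrix, and let $N\sim\mathcal N(0,\Sigma)$. Put $\kappa_i:=\kappa(F_i)$ and
\[
K:=\sum_{i=1}^d\sqrt{\kappa_i},\qquad
R:=\sum_{i,j\,:\,q_i<q_j}\bigl(\E[F_i^4]\,\kappa_j\bigr)^{1/4}.
\]
We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_{\op}$ for the operator norm of a matrix or multilinear form, and $\langle\cdot,\cdot\rangle_{\HS}$, $\|\cdot\|_{\HS}$ for the Hilbert--Schmidt product and norm. For $g\in C^k(\R^d)$, let $M_k(g):=\sup_x\|\nabla^kg(x)\|_{\op}$. The constants $M_k(g)$ occurring in a bound are understood to be finite.

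\begin{theorem}\label{thm2}
In this setting, the following bounds hold.
\begin{enumerate}[{\normalfont(i)}]
\item For $g\in C^3(\R^d)$,
\[
\bigl|\E g(F)-\E g(N)\bigr|\le\frac{(2q_d-1)\sqrt d}{4q_1}\,M_2(g)\,(K+R)+\frac{q_d\sqrt{\Tr\Sigma}}{6q_1}\,M_3(g)\,K .
\]
\item If $\Sigma$ is positive definite and $s:=\|\Sigma^{-1/2}\|_{\op}$, then for $g\in C^2(\R^d)$,
\[
\bigl|\E g(F)-\E g(N)\bigr|\le\frac{2q_d-1}{2q_1}\,sM_1(g)\,(K+R)+\frac{q_d\sqrt{2\pi\Tr\Sigma}}{8q_1}\,sM_2(g)\,K .
\]
\end{enumerate}
\end{theorem}

Applying (i) to $\cos(\xi\cdot x)$ and $\sin(\xi\cdot x)$ yields the Peccati--Tudor type theorem of \cite{DVZ}.

\begin{cor}
Let $F^{(n)}$ be vectors as above, with $q_1,\dots,q_d$ fixed. If their covariance matrices converge to $C$ and $\E[(F_i^{(n)})^4]\to3C_{ii}^2$ for each $i$, then $F^{(n)}$ converges in distribution to $\mathcal N(0,C)$.
\end{cor}

\begin{remark}
Theorem \ref{thm2} contains \cite[Theorem 1.7]{DVZ}. The bounds stated there are obtained from ours by replacing $R$ with the larger quantity
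\[
\sum_{i=1}^{d-1}\E[F_i^4]^{1/4}\;\sum_{j=2}^d\kappa_j^{1/4},
\]
and by multiplying the two coefficients by $\sqrt2$ and $\frac43\sqrt d$ in (i), and by $2/\sqrt\pi$ and $\frac43$ in (ii). Since $R=0$ when $q_1=q_d$, the refinement in \cite[Remark 4.3]{DVZ} is included as well.
\end{remark}

\noindent\textbf{Plan of the paper.} Section \ref{sec2} lists the standard facts we quote and states a lemma on products. Section \ref{sec3} proves the key identity and derives from it one estimate for the Stein operator. Both theorems are read off from this estimate in Section \ref{sec4}. The two lemmas stated along the way are proved in Section \ref{sec5}.

\section{Chaos calculus on the Poisson space}\label{sec2}

\subsection{Basic operators and notation}
For a functional $U=u(\eta)$ and $z\in\mathcal Z$, put $U^+:=u(\eta+\delta_z)$ and $DU=D_zU:=U^+-U$. The iterates $D^kU=D_{z_1}\cdots D_{z_k}U$ are symmetric in the $z_i$ and well defined $\Prob\otimes\mu^k$-almost everywhere. They are computed with the product rule
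\begin{equation}\label{prod}
D(UV)=U\,DV+V\,DU+DU\,DV .
\end{equation}
We write $\E_\mu$ for integration with respect to $\Prob\otimes\mu$, and $\|\cdot\|_2$ for the norm of $L^2(\Prob)$. The only facts about the Poisson space that we use are the following; see \cite{Last,LP}.

\begin{enumerate}[(P1)]
\item The square-integrable functionals of $\eta$ form the orthogonal sum of the spaces $C_k$, $k\ge0$, and $\E[I_k(f)I_k(g)]=k!\langle f,g\rangle$ for symmetric $f,g$. The projection of $U$ on $C_k$ is $J_kU=\frac1{k!}I_k\bigl(\E[D^kU]\bigr)$.
\item If $f$ is symmetric, then $D^qI_q(f)=q!f$, and $D^kI_q(f)=0$ for $k>q$.
\item For $U\in L^2(\Prob)$, one has $\E_\mu[(DU)^2]<\infty$ if and only if $\sum_kk\|J_kU\|_2^2<\infty$. In this case we write $U\in\dom D$. For $U,V\in\dom D$,
\[
\cE(U,V):=\E_\mu[DU\,DV]=\sum_{k\ge1}k\,\E[J_kU\,J_kV].
\]
\end{enumerate}
By (P3), a Lipschitz function of finitely many elements of $\dom D$ lies in $\dom D$, and
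\begin{equation}\label{ibp}
\cE(G,U)=q\,\E[GU]\qquad\text{for } G\in C_q,\ U\in\dom D .
\end{equation}

\subsection{Spectral estimates for products}

\begin{lemma}\label{lem1}
Let $F\in C_p$ and $G\in C_q$ belong to $L^4(\Prob)$, where $p,q\ge1$. Then $J_k(FG)=0$ for $k>p+q$. If $p=q$, then $\kappa(F),\kappa(G)\ge0$ and
\begin{align}
\|J_{2q}(FG)\|_2^2&\ge\E[F^2]\,\E[G^2]+\E[FG]^2,\label{top}\\
\sum_{k=1}^{2q-1}\|J_k(FG)\|_2^2&\le\sqrt{\kappa(F)\kappa(G)}.\label{mid}
\end{align}
\end{lemma}

The proof, given in Section \ref{pf1}, uses only (P1) and (P2). The lemma shows that $FG\in\dom D$ and allows us to define
\begin{equation}\label{gamma}
\Gamma(F,G):=\frac12\sum_{k=0}^{p+q}(p+q-k)\,J_k(FG)\in L^2(\Prob).
\end{equation}
This is the carr\'e du champ of the Ornstein--Uhlenbeck generator, but we need nothing about it beyond \eqref{gamma}. Note that $\E[\Gamma(F,G)]=p\,\E[FG]$, both sides being zero if $p\ne q$.

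\section{Stein's method through an energy identity}\label{sec3}

In this section $F$ is the vector of Section \ref{sec:multi}, and $\Gamma_{ij}:=\Gamma(F_i,F_j)$.

\subsection{The identity}
For compactly supported test functions, the next statement is the usual way of recovering a carr\'e du champ from its Dirichlet form; see \cite{BH}, and \cite{Her} for the Poisson space. The point here is that quadratic test functions are also allowed.

\begin{prop}\label{key}
Fix $i,j$, and let $\psi:\R^d\to\R$ be locally Lipschitz with $|\psi(x)|\le C(1+|x_ix_j|)$ for some constant $C$. Then
\begin{equation}\label{id}
\E_\mu\bigl[\bigl(\psi(F)+\psi(F^+)\bigr)DF_i\,DF_j\bigr]=2\,\E\bigl[\psi(F)\,\Gamma_{ij}\bigr],
\end{equation}
and both integrals converge absolutely.
\end{prop}

\begin{proof}
Suppose first that $\psi$ has compact support, and put $U=\psi(F)$. Then $U$, $F_iU$ and $F_jU$ are Lipschitz functions of $F$, so they lie in $\dom D$. By \eqref{prod},
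\[
(U+U^+)\,DF_i\,DF_j=DF_i\,D(F_jU)+DF_j\,D(F_iU)-DU\,D(F_iF_j).
\]
By \eqref{ibp} and (P3), the integral of the right side is
\[
(q_i+q_j)\,\E[UF_iF_j]-\sum_kk\,\E[U\,J_k(F_iF_j)]=2\,\E[U\,\Gamma_{ij}].
\]

For general $\psi$, apply this to $\psi\chi_n$, where the $\chi_n$ are compactly supported Lipschitz functions with $0\le\chi_n\uparrow1$. The right side of \eqref{id} converges as $n\to\infty$, because $F_iF_j$ and $\Gamma_{ij}$ are in $L^2(\Prob)$. In the case $i=j$, $\psi(x)=x_i^2$, monotone convergence on the left therefore shows that
\[
W_i:=\bigl(F_i^2+(F_i^+)^2\bigr)(DF_i)^2\in L^1(\Prob\otimes\mu).
\]
In every case the integrand on the left is bounded by $C(2|DF_i\,DF_j|+W_i+W_j)$, and dominated convergence finishes the proof.
\end{proof}

Take $\psi(x)=x_ix_j$ in \eqref{id}, and use the pointwise identity
\[
2\bigl(F_iF_j+F_i^+F_j^+\bigr)DF_i\,DF_j=(DF_i)^2(DF_j)^2+D(F_i^2)\,D(F_j^2).
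\]
Together with \eqref{gamma}, this gives
\begin{equation}\label{quartic}
\E_\mu\bigl[(DF_i)^2(DF_j)^2\bigr]+\cE(F_i^2,F_j^2)=2\sum_{k=0}^{q_i+q_j}(q_i+q_j-k)\,\|J_k(F_iF_j)\|_2^2 .
\end{equation}
The two error terms of Stein's method are now controlled by comparing coefficients in \eqref{mid} and \eqref{quartic}. This is done in Section \ref{pf2}, with the following result.

\begin{lemma}\label{lem2}
One has
\begin{align}
\E_\mu\bigl[(DF_i)^4\bigr]&\le(4q_i-3)\,\kappa_i\qquad(1\le i\le d),\label{D4}\\
\Bigl(\sum_{i,j=1}^d\Var\Gamma_{ij}\Bigr)^{1/2}&\le\frac{2q_d-1}{2}\,(K+R).\label{varG}
\end{align}
\end{lemma}

Inequality \eqref{D4} and an equivalent form of the case $i=j$ of \eqref{quartic} were found in \cite[Lemma 3.2]{DP} under additional assumptions. They were extended to $L^4$ by approximation in \cite{Zheng}.

\subsection{An estimate for the Stein operator}
The symmetric weight $\psi(F)+\psi(F^+)$ in \eqref{id} is exactly what the trapezoidal rule produces. Stein \cite{Stein} uses the same symmetrization for exchangeable pairs.

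\begin{prop}\label{stein}
Let $\phi\in C^1(\R^d,\R^d)$, and suppose that its Jacobian $\phi'=(\partial_j\phi_i)$ satisfies $\|\phi'(x)\|_{\HS}\le a$ and $\|\phi'(x)-\phi'(y)\|_{\op}\le b|x-y|$ for all $x,y$. Then
\[
\Bigl|\E\bigl[F\cdot\phi(F)-\langle\Sigma,\phi'(F)\rangle_{\HS}\bigr]\Bigr|
\le\frac{2q_d-1}{2q_1}\,a\,(K+R)+\frac{\sqrt{q_d(4q_d-3)\Tr\Sigma}}{4q_1}\,b\,K .
\]
\end{prop}

\begin{proof}
Write $D\phi(F)=\int_0^1\phi'(F+t\,DF)\,DF\,dt$. Replacing the Jacobian by $\phi'(F)$ for $t\le\frac12$ and by $\phi'(F^+)$ for $t>\frac12$ gives
\[
D\phi(F)=\tfrac12\bigl(\phi'(F)+\phi'(F^+)\bigr)DF+r,\qquad |r|\le\tfrac b4\,|DF|^2 .
\]
By \eqref{ibp}, and \eqref{id} with $\psi=\partial_j\phi_i$,
\[
q_i\,\E[F_i\phi_i(F)]=\E_\mu[DF_i\,D\phi_i(F)]=\sum_j\E[\partial_j\phi_i(F)\,\Gamma_{ij}]+\E_\mu[r_i\,DF_i].
\]
Divide by $q_i$, sum over $i$, and recall that $\E[\Gamma_{ij}]=q_i\Sigma_{ij}$. By Cauchy--Schwarz, the quantity to be estimated is at most
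\[
\frac a{q_1}\Bigl(\sum_{i,j}\Var\Gamma_{ij}\Bigr)^{1/2}+\frac b{4q_1}\,\E_\mu\bigl[|DF|^2\bigr]^{1/2}\,\E_\mu\bigl[|DF|^4\bigr]^{1/2}.
\]
The first term is bounded by \eqref{varG}. In the second, $\E_\mu[|DF|^2]=\sum_iq_i\Sigma_{ii}\le q_d\Tr\Sigma$, while Minkowski's inequality and \eqref{D4} give
\[
\E_\mu\bigl[|DF|^4\bigr]^{1/2}\le\sum_i\E_\mu\bigl[(DF_i)^4\bigr]^{1/2}\le\sqrt{4q_d-3}\;K .\qedhere
\]
\end{proof}

\section{Proofs of the main results}\label{sec4}

\subsection{Proof of Theorem \ref{thm1}}
By scaling we may take $\sigma=1$. For a $1$-Lipschitz function $h$, Stein's equation $\phi'(x)-x\phi(x)=h(x)-\E h(N)$ has a $C^1$ solution such that $|\phi'|\le\sqrt{2/\pi}$ and $\phi'$ is $2$-Lipschitz \cite[Lemma 2.4]{CGS}. Apply Proposition \ref{stein} with $d=1$, $a=\sqrt{2/\pi}$ and $b=2$, noting that $K=\sqrt{\kappa(F)}$ and $R=0$. \qed

\subsection{Proof of Theorem \ref{thm2}}
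We use the standard Gaussian interpolation, as in \cite{PZ}. In both cases $g$ is $C^2$ with bounded Hessian. Take $N$ independent of $F$ and set, for $0<t<1$,
\[
\phi_t(x):=\E\bigl[\nabla g(\sqrt t\,x+\sqrt{1-t}\,N)\bigr],\quad\text{so that}\quad
\phi_t'(x)=\sqrt t\;\E\bigl[\nabla^2g(\sqrt t\,x+\sqrt{1-t}\,N)\bigr].
\]
Differentiating and then integrating by parts in $N$, we find
\[
\frac d{dt}\,\E g(\sqrt t\,F+\sqrt{1-t}\,N)=\frac1{2\sqrt t}\,\E\bigl[F\cdot\phi_t(F)-\langle\Sigma,\phi_t'(F)\rangle_{\HS}\bigr].
\]
Suppose that $\phi_t$ satisfies the hypotheses of Proposition \ref{stein} with constants $a_t,b_t$. Integrating over $t$ and using $q_d(4q_d-3)\le4q_d^2$, we get
\begin{equation}\label{final}
\bigl|\E g(F)-\E g(N)\bigr|\le\frac{2q_d-1}{2q_1}\,\bar a\,(K+R)+\frac{q_d\sqrt{\Tr\Sigma}}{2q_1}\,\bar b\,K ,
\end{equation}
where $\bar a=\int_0^1\frac{a_t}{2\sqrt t}\,dt$ and $\bar b=\int_0^1\frac{b_t}{2\sqrt t}\,dt$.

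(i) Since $\|\cdot\|_{\HS}\le\sqrt d\,\|\cdot\|_{\op}$, we may take $a_t=\sqrt{td}\,M_2(g)$ and $b_t=tM_3(g)$. Then $\bar a=\frac{\sqrt d}2M_2(g)$ and $\bar b=\frac13M_3(g)$, and \eqref{final} is the claim.

(ii) Put $Y=\Sigma^{-1}N$. One more Gaussian integration by parts gives
\[
\phi_t'(x)=\sqrt{\frac t{1-t}}\;\E\bigl[\nabla g(\sqrt t\,x+\sqrt{1-t}\,N)\,Y^T\bigr].
\]
The vector $Y$ has covariance $\Sigma^{-1}$. Hence $\E|HY|\le s\|H\|_{\HS}$ for every matrix $H$, and $\E|Y\cdot w|\le s\sqrt{2/\pi}$ for every unit vector $w$. Pairing $\phi_t'(x)$ with $H$, and applying $\phi_t'(x)-\phi_t'(y)$ to $w$, we see that we may take
\[
a_t=\sqrt{\frac t{1-t}}\;sM_1(g),\qquad b_t=\frac t{\sqrt{1-t}}\,\sqrt{\frac2\pi}\;sM_2(g).
\]
Then $\bar a=sM_1(g)$ and $\bar b=\frac{\sqrt{2\pi}}4\,sM_2(g)$, and again \eqref{final} is the claim. \qed

\begin{remark}
For (ii), the proof in \cite{DVZ} quotes from \cite[Lemma 2]{Meckes} the bound $\|\nabla^2u\|_{\HS}\le\sqrt{2/\pi}\,sM_1(g)$ for the solution $u$ of $x\cdot\nabla u-\langle\Sigma,\nabla^2u\rangle_{\HS}=g-\E g(N)$. We have avoided it because the factor $\sqrt{2/\pi}$ is too small for this norm. Indeed, take $d=2$, $\Sigma$ the identity and $g(x)=(\varepsilon+|x|^2)^{1/2}$. Then $u$ is radial, and the equation at the origin gives $\|\nabla^2u(0)\|_{\HS}=(\E g(N)-g(0))/\sqrt2$, which tends to $\sqrt\pi/2>\sqrt{2/\pi}$ as $\varepsilon\to0$. Theorem \ref{thm2} shows that the bound stated in \cite{DVZ} is nevertheless correct.
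\end{remark}

\section{Proofs of the auxiliary results}\label{sec5}

\subsection{Proof of Lemma \ref{lem1}}\label{pf1}
The first two steps are known, see \cite[Lemma 2.4]{DP} and \cite[Lemma 2.2]{NR}; we include their proofs. The third is an instance of the Cauchy--Schwarz inequality for convex quartic forms \cite{EK}.

\emph{Step 1.} Write $F=I_p(f)$ and $G=I_q(g)$ with $f,g$ symmetric. Iterating \eqref{prod} gives
\[
D^k(FG)=\sum_{S\cup T=\{1,\dots,k\}}D_SF\;D_TG ,
\]
where $D_S$ is the iterated difference in the variables $z_S=(z_l)_{l\in S}$. By (P2), only terms with $|S|\le p$ and $|T|\le q$ survive. If $k>p+q$ there are none, so $J_k(FG)=0$ by (P1).

\emph{Step 2.} Let $p=q$ from now on. For $k=2q$, the same formula reads
\[
D^{2q}(FG)=h:=q!^2\sum_{|S|=q}f(z_S)\,g(z_{S^c}).
\]
Since $h$ is symmetric, it has the same scalar product with each of these $\binom{2q}q$ summands. So, with $A=\{1,\dots,q\}$,
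\[
\|J_{2q}(FG)\|_2^2=\frac{\langle h,h\rangle}{(2q)!}=q!^2\sum_{|S|=q}\int f(z_A)\,g(z_{A^c})\,f(z_S)\,g(z_{S^c})\,d\mu^{2q}.
\]
Let $u,v,w,y$ be the blocks of variables indexed by $A\cap S$, $A\setminus S$, $S\setminus A$ and $A^c\cap S^c$. The blocks $v$ and $w$ have the same length. The integrand is $f(u,v)g(w,y)f(u,w)g(v,y)$, a product of two functions in $L^2(\mu^{2q})$, so by Fubini's theorem the integral equals
\[
\iint\Bigl(\int f(u,v)\,g(v,y)\,dv\Bigr)^2du\,dy\ \ge\ 0 ,
\]
all integrals being taken with respect to powers of $\mu$. Keeping only $S=A$ and $S=A^c$ gives \eqref{top}.

\emph{Step 3.} Put $\kappa(F,G):=\E[F^2G^2]-\E[F^2]\,\E[G^2]-2\,\E[FG]^2$, so that $\kappa(F,F)=\kappa(F)$. By orthogonality and \eqref{top},
\[
0\le\sum_{k=1}^{2q-1}\|J_k(FG)\|_2^2=\E[F^2G^2]-\E[FG]^2-\|J_{2q}(FG)\|_2^2\le\kappa(F,G).
\]
Thus $\kappa(\cdot,\cdot)$ is nonnegative on $C_q\cap L^4(\Prob)$. This is a vector space, so expanding gives
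\[
0\le\kappa(F+G,F-G)=\kappa(F)+\kappa(G)-2\kappa(F,G).
\]
Replace $(F,G)$ by $(tF,G/t)$, which leaves $\kappa(F,G)$ unchanged, and optimize over $t>0$. We obtain $\kappa(F,G)\le\sqrt{\kappa(F)\kappa(G)}$, and \eqref{mid} follows. \qed

\subsection{Proof of Lemma \ref{lem2}}\label{pf2}
Write $q=q_i$ and $v_k=\|J_k(F_i^2)\|_2^2$. By \eqref{quartic} with $j=i$ and by (P3),
\[
\E_\mu\bigl[(DF_i)^4\bigr]=\sum_{k=0}^{2q}(4q-3k)\,v_k\le2q\,(2v_0-v_{2q})+(4q-3)\sum_{k=1}^{2q-1}v_k .
\]
Here $v_{2q}\ge2v_0$ by \eqref{top}, and the last sum is at most $\kappa_i$ by \eqref{mid}. This proves \eqref{D4}.

Next, put $Q=2q_d-1$. By \eqref{gamma},
\[
4\Var\Gamma_{ij}=\sum_{k=1}^{q_i+q_j-1}(q_i+q_j-k)^2\,\|J_k(F_iF_j)\|_2^2 ,
\]
and each factor $q_i+q_j-k$ is at most $Q$. If $q_i=q_j$, then \eqref{mid} gives $4\Var\Gamma_{ij}\le Q^2\sqrt{\kappa_i\kappa_j}$. If $q_i<q_j$, then \eqref{quartic} gives
\[
4\Var\Gamma_{ij}\le\frac Q2\Bigl(\E_\mu\bigl[(DF_i)^2(DF_j)^2\bigr]+\cE(F_i^2,F_j^2)\Bigr).
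\]
The first term in the bracket is at most $2Q\sqrt{\kappa_i\kappa_j}$, by Cauchy--Schwarz and \eqref{D4}. For the second, we use $2q_i\le2q_j-1\le Q$, Cauchy--Schwarz, and \eqref{mid} for $F_j^2$:
\[
\cE(F_i^2,F_j^2)=\sum_{k=1}^{2q_i}k\,\E\bigl[J_k(F_i^2)\,J_k(F_j^2)\bigr]\le Q\sqrt{\E[F_i^4]\,\kappa_j}.
\]
Summing over all ordered pairs $(i,j)$, we conclude that
\[
4\sum_{i,j}\Var\Gamma_{ij}\le Q^2\Bigl(K^2+\sum_{i,j\,:\,q_i<q_j}\sqrt{\E[F_i^4]\,\kappa_j}\Bigr)\le Q^2(K+R)^2 ,
\]
which is \eqref{varG}. \qed

\end{document}
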